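# Concordance invariance of Levine–Tristram signatures from Seifert forms alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagel and Powell determined the points of the unit circle at which the Levine–Tristram signature and nullity are invariants of topological link concordance. We give a short proof of their theorem that uses only ordinary homology and linear algebra. The key point is that every eigenvalue of an integer matrix is an algebraic integer.

## 1. Introduction

Let $L\subset S^3$ be an oriented link with a connected Seifert surface $F$ and Seifert form $V(x,y)=\operatorname{lk}(x^-,y)$ on $H_1(F)$. For $z\in S^1\setminus\{1\}$, the link invariants $\sigma_L(z)$ and $\eta_L(z)$ are the signature and nullity of the hermitian matrix
$$B(z)=(1-z)V+(1-\bar z)V^T .$$
The number $z$ is a *Knotennullstelle* if $p(z)=0$ for some $p\in\mathbb Z[t^{\pm1}]$ with $p(1)=\pm1$.

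A *concordance* from $L_0$ to $L_1$ is a flat topological embedding of a disjoint union of oriented annuli $A\subset S^3\times[0,1]$, each joining the two ends, with $\partial A=-L_0\sqcup L_1$. *Flat* means that $A$ has a product neighbourhood $A\times\mathbb R^2$ extending tubular neighbourhoods of the links.

One may equally say *locally flat*. Indeed, a locally flat proper surface in a 4-manifold has a normal vector bundle extending a given one on its boundary [FQ, §9.3], and an oriented plane bundle over an annulus is trivial. This fact is needed only to reconcile the two definitions.

**Theorem** ([NP, Theorem 1.2]; the converse is due to [CL]). *The functions $L\mapsto\sigma_L(z)$ and $L\mapsto\eta_L(z)$ are concordance invariants if and only if $z$ is not a Knotennullstelle. More precisely:*

1. *If $z$ is not a Knotennullstelle and $L_0,L_1$ are concordant, then $\sigma_{L_0}(z)=\sigma_{L_1}(z)$ and $\eta_{L_0}(z)=\eta_{L_1}(z)$.*
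2. *If $z$ is a Knotennullstelle, then some smoothly slice knot has signature $1$ and nullity $1$ at $z$.*

### Previous work

Invariance at prime power roots of unity goes back to Murasugi [Mu] and Tristram [Tri]. For knots, part 1 follows from Levine's theorem that $V_0\oplus-V_1$ is metabolic when $V_0,V_1$ are Seifert forms of concordant knots [Le]. This works because $B(z)$ is then nonsingular.

For links, $V_0\oplus -V_1$ is still metabolic (see [CT, §5] for smooth concordances). But $B(z)$ may be singular, and then being metabolic is not enough: take $V_0=\operatorname{diag}(0,1)$ and $V_1=\operatorname{diag}(0,0)$. The recent Seifert matrix proof of Simian [Si], which also treats several variables, applies to smooth concordances and away from the roots of the Alexander polynomials.

The proofs of the full statement that I know all use twisted signatures of 4-manifolds.

- Nagel and Powell [NP] define a signature defect using the topological bordism groups $\Omega_3(S^1)$ and $\Omega_4(S^1)$. They relate it to $\sigma_L$ through a twisted intersection form computation and Wall's non-additivity theorem. They then lift a chain contraction to a localisation of $\mathbb Z[t^{\pm1}]$, following [COT].
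- Conway, Nagel and Toffoli [CNT] prove a more general multivariable result. They follow Viro's approach [Vi] through exteriors of surfaces in $D^4$. Their proof also needs twisted intersection forms and their identification with Seifert data, Novikov–Wall additivity, topological bordism, and the chain contraction lemma.

### What is new

The theorem is not new; the contribution is the proof, which uses none of the machinery in the two items above. It also avoids topological transversality, on which even the usual proof for knots depends.

We show directly that the hermitian forms at the two ends of a concordance become *isometric* after passing to $K^\perp/K$ for suitable isotropic subspaces $K$. This handles the signature and nullity together, whether or not $B(z)$ is singular. Transversality is replaced by the ascending chain condition in a finitely generated abelian group.

Some of the ideas are classical. The geometric starting point is Levine's [Le]. The variable $1/(1-z)$ and the endomorphism $e$ below are familiar for knots, where $V-V^T$ is invertible; see [Tro]. The invertibility of $e-s$ plays the role of the determinant argument in [COT, NP]. Our proof of part 2 is a variant of the construction of Cha and Livingston [CL].

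Homology has integer coefficients unless otherwise indicated, and we identify $H^1(X)$ with $\operatorname{Hom}(H_1(X),\mathbb Z)$. Integral maps and bilinear forms are extended $\mathbb C$-linearly without change of notation.

## 2. Two algebraic lemmas

Put
$$s=\frac1{1-z},\qquad J=V-V^T .$$
Up to sign, $J$ is the intersection form of $F$. Since $|z|=1$, we have $s+\bar s=1$, and so
$$|1-z|^{-2}B(z)=\bar sV+sV^T=V-sJ .$$
Thus $\sigma_L(z)$ and $\eta_L(z)$ are the signature and nullity of the hermitian form
$$h(x,y)=V(x,\bar y)-sJ(x,\bar y)\qquad\text{on } H_1(F;\mathbb C).$$

**Lemma 1.** *The number $z$ is a Knotennullstelle if and only if $s$ is an algebraic integer.*

*Proof.* Suppose $g\in\mathbb Z[u]$ is monic of degree $d$ and $g(s)=0$. Then $p(t)=(1-t)^d\,g\big(1/(1-t)\big)$ lies in $\mathbb Z[t]$, with $p(1)=1$ and $p(z)=0$.

Conversely, a Knotennullstelle is a root of some $p\in\mathbb Z[t]$ with $p(1)=1$. If $p$ has degree $d$, then $u^d\,p(1-1/u)\in\mathbb Z[u]$ is monic and vanishes at $s$. ∎

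The second lemma is standard.

**Lemma 2.** *Let $h$ be a hermitian form on a finite-dimensional complex vector space $M$, and let $K$ be a subspace with $K\subset K^\perp$. The form $h'$ induced on $K^\perp/K$ satisfies*
$$\operatorname{sign}h=\operatorname{sign}h',\qquad \operatorname{null}h=\operatorname{null}h'+\dim(K\cap\operatorname{rad}h).$$

*Proof.* Write $K=(K\cap \operatorname{rad}h)\oplus K'$. Since $K'$ meets the radical trivially, $h$ pairs it perfectly with some subspace $K''$. On $S=K'\oplus K''$ the form has a matrix $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, which is nonsingular of signature zero. Hence $M=S\oplus S^\perp$, and $S^\perp$ has the same signature and radical as $M$. Finally $K^\perp=K'\oplus S^\perp$, so $K^\perp/K$ is isometric to $S^\perp/(K\cap\operatorname{rad}h)$. ∎

## 3. Proof of invariance

Let $A$ be a concordance from $L_0$ to $L_1$. Choose connected Seifert surfaces $F_i\subset S^3\times\{i\}$, with associated forms $V_i,J_i,h_i$. Consider the closed oriented surface
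$$\Sigma=F_0\cup A\cup -F_1 .$$
All the four-dimensional topology we need is in the next statement, which is proved in §4.

**Proposition 3.** *There are a compact polyhedron $R$ and a map $j\colon\Sigma\to R$ with the following properties, where $j$ also denotes the induced maps on homology.*

**(a)** *$j[\Sigma]=0$ in $H_2(R)$.*

**(b)** *If $x_0\in H_1(F_0)$ and $x_1\in H_1(F_1)$ satisfy $jx_0=jx_1$, then there is $\alpha\in H^1(R)$ such that*
$$\alpha(jy)=V_i(x_i,y)\qquad\text{for } i=0,1 \text{ and all } y\in H_1(F_i).$$

For smooth $A$, one can take $R$ to be a 3-manifold in $S^3\times[0,1]$ bounded by $\Sigma$. Then $\alpha$ is the linking number with the push-off of a 2-chain in $R$ that joins $x_0$ to $x_1$.

*Proof of part 1 of the Theorem.* Put $M_i=H_1(F_i;\mathbb C)$ and
$$Q=jM_0\cap jM_1\subset H_1(R;\mathbb C),$$
$$K_i=\{x\in M_i: jx=0\},\qquad D_i=\{x\in M_i: jx\in Q\}.$$
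Thus $j$ identifies both $D_0/K_0$ and $D_1/K_1$ with $Q$.

**Step 1: $h_0$ and $h_1$ induce the same form $h_Q$ on $Q$.**

Suppose $jx_0=jx_1$ and $jy_0=jy_1$. For integral classes, (b) gives
$$V_0(x_0,y_0)=\alpha(jy_0)=\alpha(jy_1)=V_1(x_1,y_1).$$
The complex solutions of $jx_0=jx_1$ are spanned by the integral ones, so the equality holds for complex classes too. These solutions are closed under conjugation, and therefore $h_0(x_0,y_0)=h_1(x_1,y_1)$.

This common value depends only on the images in $Q$, and so defines $h_Q$. In particular $K_i\subset D_i\subset K_i^\perp$, where $\perp$ refers to $h_i$.

**Step 2: comparing $h_0$ with the intersection form.**

Let $\Lambda=\ker\big(j\colon H_1(F_0)\to H_1(R)\big)$. This is a finitely generated free abelian group, and $K_0=\Lambda\otimes\mathbb C$. We claim:

> $(*)$ If $\alpha\in H^1(R)$ vanishes on $jH_1(F_1)$, then there is $x'\in\Lambda$ with $\alpha(jy)=J_0(x',y)$ for all $y\in H_1(F_0)$.

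Indeed, $j^*\alpha$ restricts to zero on $A\cup F_1\simeq F_1$, so it comes from
$$H^1(\Sigma,A\cup F_1)\cong H^1(F_0,\partial F_0)\cong H_1(F_0).$$
Its Poincaré dual $j^*\alpha\frown[\Sigma]$ is therefore represented by a class $x'\in H_1(F_0)$. After a possible change of sign, $x'$ satisfies the required formula. By (a), $jx'=\pm\,\alpha\frown j[\Sigma]=0$. This proves $(*)$.

Given $x\in\Lambda$, apply (b) to the pair $(x,0)$, and then apply $(*)$ to the resulting $\alpha$. We obtain $x'\in\Lambda$ with $V_0(x,\cdot)=J_0(x',\cdot)$. Doing this on a basis of $\Lambda$ defines an endomorphism $e\colon\Lambda\to\Lambda$ with $V_0(x,\cdot)=J_0(ex,\cdot)$. Hence
$$h_0(x,y)=J_0\big((e-s)x,\ \bar y\big)\qquad\text{for all } x\in K_0,\ y\in M_0. \tag{1}$$

The eigenvalues of $e$ are algebraic integers, and by Lemma 1 the number $s$ is not one. So **$e-s$ is an automorphism of $K_0$.** This is the only use of the hypothesis on $z$.

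**Step 3: $K_0^\perp=D_0$.**

One inclusion was shown in Step 1. For the other, let $y\in M_0\setminus D_0$, so that $jy\notin jM_1$. Since $H_1(R)/jH_1(F_1)$ is finitely generated, some integral class $\alpha\in H^1(R)$ vanishes on $jH_1(F_1)$ and has $\alpha(jy)\neq0$.

Take $x'$ from $(*)$ and put $x=(e-s)^{-1}x'\in K_0$. By (1),
$$h_0(x,y)=J_0(x',\bar y)=\overline{\alpha(jy)}\neq0 .$$
Thus $y\notin K_0^\perp$.

**Step 4: $\dim(K_0\cap\operatorname{rad}h_0)=k-1$, where**
$$k=\dim\ker\big(j\colon H_1(A;\mathbb C)\to H_1(R;\mathbb C)\big).$$

By (1), the automorphism $e-s$ carries $K_0\cap\operatorname{rad}h_0$ onto $K_0\cap\operatorname{rad}J_0$. The radical of the intersection form $J_0$ is the image of $H_1(L_0;\mathbb C)\to M_0$. This map has a one-dimensional kernel, since $F_0$ is connected. The preimage of $K_0$ under it has dimension $k$, since $L_0\subset A$ is a homotopy equivalence. Hence $K_0\cap\operatorname{rad}J_0$ has dimension $k-1$.

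**Conclusion.** Properties (a) and (b) are symmetric in the indices $0$ and $1$, so Steps 2–4 apply to $F_1$ as well. For both values of $i$, the form induced by $h_i$ on $K_i^\perp/K_i=D_i/K_i$ is therefore $h_Q$. Lemma 2 gives
$$\sigma_{L_i}(z)=\operatorname{sign}h_Q,\qquad \eta_{L_i}(z)=\operatorname{null}h_Q+k-1 .$$
The right-hand sides do not depend on $i$. ∎

## 4. Proof of Proposition 3

**A map to the circle.** Let $W=(S^3\times[0,1])\setminus(A\times\operatorname{int}D^2)$. This is a compact oriented topological 4-manifold with
$$\partial W=X_0\cup(A\times S^1)\cup X_1,$$
where $X_i$ is the exterior of $L_i$. Choose the product structure so that the circles $\{a\}\times S^1$ are positive meridians.

Regard $F_i$ as a proper surface in $X_i$ that meets each meridian $\{a\}\times S^1$, $a\in L_i$, transversely once. The Pontryagin–Thom construction gives a smooth map $f_i\colon X_i\to S^1$ that has $F_i$ as its regular fibre over $1$. We may take $f_i$ to be a rotation on each of these meridians.

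The group
$$H_1(W)\cong H_2(S^3\times[0,1],W)\cong H_2(A\times D^2,A\times S^1)$$
is freely generated by the meridians of the annuli. So there is a continuous map $f\colon W\to S^1$ of degree one on each meridian. As meridians generate $H_1(X_i)$, the restriction $f|_{X_i}$ is homotopic to $f_i$. By homotopy extension we may assume that $f|_{X_i}=f_i$.

On $A\times S^1$ we can write
$$f(a,u)=f(a,1)\,u\,\exp\big(\sqrt{-1}\,\psi(a,u)\big),$$
with $\psi$ real and continuous and $\psi(a,1)=0$. The function $\psi$ vanishes over $\partial A$. Scaling it to zero, and using homotopy extension again, we may also assume that $f(a,u)=f(a,1)\,u$.

For a short closed arc $\Theta\subset S^1$ around $1$ we now have
$$\partial W\cap f^{-1}(\Theta)=\Sigma\times\Theta .$$
Here $f$ is the projection to $\Theta$, and $F_i\times\Theta\subset X_i$ is a positively oriented bicollar of $F_i$. We require nothing of $f$ in the interior of $W$ beyond continuity.

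**The surface $\Sigma$ is null-homologous in $f^{-1}(U)$ for every closed subarc $U\subset\Theta$.** Cover $S^1$ by $\operatorname{int}U$ and the complement of the midpoint of $U$. These two open sets intersect in two arcs $O^-,O^+\subset U$. Pulling back the cover by $f$ gives a Mayer–Vietoris boundary map
$$H_3(W)\to H_2(f^{-1}O^-)\oplus H_2(f^{-1}O^+).$$
By naturality for the inclusion $\partial W\subset W$, it sends $[\partial W]$ to $\pm([\Sigma],-[\Sigma])$. But $[\partial W]=0$ in $H_3(W)$. So $[\Sigma]$ vanishes in $H_2(f^{-1}O^\pm)$, and hence in $H_2(f^{-1}U)$.

**The choice of $R$.** Consider pairs $(U,P)$, where $U\subset\Theta$ is a closed subarc and $P\subset S^3\times[0,1]$ is a compact subpolyhedron containing $f^{-1}(U)$. One such pair is $(\Theta,S^3\times[0,1])$. Put
$$G(U,P)=\operatorname{im}\big(H^1(P)\to H^1(\Sigma\times U)=H^1(\Sigma)\big).$$
Shrinking $U$ and $P$ can only enlarge this subgroup. Since $H^1(\Sigma)$ is finitely generated, we can choose $(U,P)$ with $G(U,P)$ maximal.

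Take disjoint closed subarcs $U^-,U^+$ of $U$, with $U^-$ preceding $U^+$. The compact sets $f^{-1}(U^\pm)$ are disjoint, so they lie in disjoint subpolyhedra $P^\pm\subset P$: triangulate $P$ finely and take the closed simplices that meet each set. By maximality,
$$G(U^-,P^-)=G(U,P)=G(U^+,P^+). \tag{2}$$

Choose $u^\pm\in U^\pm$, and let $j^\pm\colon\Sigma\to P^\pm$ be the inclusion of $\Sigma\times\{u^\pm\}$. Set
$$R=P^-,\qquad j=j^-.$$
Since $R\supset f^{-1}(U^-)$, property (a) holds.

**Property (b).** Suppose $jx_0=jx_1$. Represent the $x_i$ by cycles, and choose a 2-chain in $P^-$ with boundary $j^-x_1-j^-x_0$. Extend it by vertical cylinders on $j^-x_0$ and $j^-x_1$ to a relative 2-cycle $c$ in $S^3\times[-2,3]$. This cycle is disjoint from $P^+$.

The first and second homology groups of $S^3\times[-2,3]$ vanish. So linking with $c$ is a well-defined homomorphism $\beta\colon H_1(P^+)\to\mathbb Z$: fill a 1-cycle by a 2-chain in the interior, and intersect that chain with $c$.

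Let $y$ be a cycle in $F_i$. We can slide $j^+y$ vertically outwards, without meeting $c$, to level $-1$ if $i=0$ and to level $2$ if $i=1$. Filling it within that level gives
$$\beta(j^+y)=\pm\operatorname{lk}(j^-x_i,\,j^+y)=\pm V_i(x_i,y).$$
The sign is the same at both ends, because near either level $c$ is the product of an upward-oriented interval with $j^-x_i$. Replacing $\beta$ by $-\beta$ if necessary, we take the sign to be $+$.

By (2), there is $\alpha\in H^1(P^-)$ with $(j^-)^*\alpha=(j^+)^*\beta$. This class satisfies (b). ∎

## 5. Proof of the converse

Let $z$ be a Knotennullstelle. By Lemma 1, $s$ is an algebraic integer. Let $E$ be the $d\times d$ integer companion matrix of its minimal polynomial. Then $s$ is a simple eigenvalue of $E$, so $N=E-sI$ has rank $d-1$. Put
$$V=\begin{pmatrix}0&E\\ E^T-I&I\end{pmatrix},\qquad\text{so that}\qquad J=V-V^T=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$
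Since $1-s=\bar s$,
$$V-sJ=\begin{pmatrix}0&N\\ N^*&I\end{pmatrix},\qquad\text{which is congruent to}\qquad\begin{pmatrix}-NN^*&0\\0&I\end{pmatrix}.$$
This matrix has signature $1$ and nullity $1$.

It remains to realise $V$ by a slice knot, which we do in the usual way (compare [Le, CL]). Start with the standard genus $d$ Seifert surface of the unknot, viewed as a disc with $2d$ bands. Its core curves $a_1,\dots,a_d,b_1,\dots,b_d$ can be labelled and oriented so that the $a_r$ form a zero-framed unlink and the Seifert matrix $V'$ satisfies $V'-V'^T=J$. Then $V-V'$ is symmetric, with zero upper left block.

A full twist in a $b$-band changes the corresponding diagonal entry of the Seifert matrix by $\pm1$. Passing a $b$-band through another band changes the corresponding symmetric pair of entries by $\pm1$. In both moves the sign can be chosen freely. So, without moving the $a$-bands, we obtain a surface $F$ with Seifert matrix $V$.

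The curves $a_r$ still form a zero-framed unlink, so they bound disjoint smooth discs in $D^4$ over which the framings extend. Surgery on $F$ along these discs, followed by pushing the interior into $D^4$, gives a smooth slice disc for $\partial F$.

Thus $\partial F$ is concordant to the unknot and has $\sigma(z)=\eta(z)=1$, whereas both invariants vanish for the unknot. This proves part 2 of the Theorem. ∎
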